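\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The inner metric of the unit sphere of a C$^*$-algebra]{Rigidity of the inner metric on the unit sphere of a C$^*$-algebra with applications to the intrinsic form of Tingley's problem}
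\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every bijection between the unit spheres of two C$^*$-algebras which preserves Sch\"affer's inner metric, that is, the distance measured along curves in the sphere, extends to a surjective real linear isometry. The algebras are arbitrary, and need not be unital. The main tool is a rigidity theorem for flows: a one-parameter group of inner isometries moving with bounded speed on the sphere of a C$^*$-algebra consists of linear maps. From it we deduce that inner isometries preserve the maximal proper faces of the closed unit ball, and then that they are linear. As an application, two C$^*$-algebras are Jordan $^*$-isomorphic if and only if their unit spheres are isometric as length spaces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inner metric} of the unit sphere $S_X$ of a real normed space $X$, of dimension at least two, is defined by
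$$\delta(x,y)=\inf\{\hbox{length of }\gamma:\ \gamma \hbox{ is a curve in } S_X \hbox{ joining } x \hbox{ and } y\}.$$
Its systematic study was begun by J.J. Sch\"affer \cite{Sch67,Sch76}, who introduced the girth, the perimeter and the inner diameter of the sphere and related them to the linear structure of $X$. The subject also belongs to Finsler geometry (see \cite{Tho,APprob}), where J.C. \'Alvarez Paiva proved Sch\"affer's conjecture on the girth of dual spheres \cite{APgirth}. The question underlying this theory is whether the length space $(S_X,\delta)$ determines $X$. Let us call a surjective isometry $\Delta:(S_X,\delta)\to(S_Y,\delta)$ an \emph{inner isometry}. The strong form of the question asks when such a map extends to a real linear isometry from $X$ onto $Y$.\smallskip

If $\delta$ is replaced with the distance given by the norm, we obtain \emph{Tingley's problem} \cite{Tin}. It was solved for finite von Neumann algebras by R. Tanaka \cite{Tan}, for all von Neumann algebras by F.J. Fern\'andez-Polo and A.M. Peralta \cite{FP}, for unital C$^*$-algebras by M. Mori and N. Ozawa \cite{MO}, for unital JB$^*$-algebras by A.M. Peralta and R. \v{S}varc \cite{PS}, and for two-dimensional spaces by T. Banakh \cite{Ban}. A positive solution for all real Banach spaces appears in a recent preprint by OpenAI \cite{OAI}.\smallskip

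None of these results applies to inner isometries. A surjective isometry for the norm preserves lengths, so it is an inner isometry, but the converse is false. The unit sphere of the real C$^*$-algebra $\RR\oplus^\infty\RR$ is a square, and sliding the square along itself gives a whole flow of non-linear inner isometries. Thus the intrinsic form of Tingley's problem has no positive solution for all Banach spaces. Nor do the two metrics agree locally in the complex case. In $\CC\oplus^\infty\CC$ the points $(1,1-\eps)$ and $(1-\eps,1)$ are at distance $\eps$ in norm and at inner distance $2\eps$. As far as we know, the intrinsic problem has been open for C$^*$-algebras, even for matrix algebras and complex $C(K)$-spaces. We solve it for all of them.

\begin{theorem}\label{t main}
Let $A$ and $B$ be non-zero complex C$^*$-algebras. Then every inner isometry $\Delta:S_A\to S_B$ extends to a surjective real linear isometry from $A$ onto $B$.
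\end{theorem}

The theorem contains the solution of Tingley's problem for pairs of C$^*$-algebras, and our proof does not rely on that solution. It also shows that $(S_A,\delta)$ is a complete Jordan invariant of $A$ (see Corollary~\ref{c Jordan}).\smallskip

The usual approach to Tingley's problem for operator algebras starts from the fact that isometries preserve maximal faces. For inner isometries this is the main difficulty, as the square shows. We reach the faces through one-parameter groups, in the spirit of G. Lumer's use of hermitian operators \cite{Lum}. The isometric flows of $B$ are carried by $\Delta^{-1}$ to flows of inner isometries of $S_A$, and we prove that all such flows are linear (Theorem~\ref{t flows}). The reason is that $\delta$ coincides with the norm distance on an open set of pairs of points (section~\ref{s pairs}). A flow cannot leave this set in a short time, and this forces its velocity field to behave like that of a rigid motion (sections~\ref{s velocity} and~\ref{s flows}). The faces are then recovered from the correspondence between flows (section~\ref{s faces}), and the linear extension is built in section~\ref{s applications}.\smallskip

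Three devices are borrowed from the work on Tingley's problem. As in \cite{MO,PS}, we use Kadison's transitivity theorem to turn a minimal partial isometry of the bidual into a projection, and we locate points by their distances to two opposite faces. As in \cite{Tan,FP}, we obtain linear maps from the theorem of O. Hatori and L. Moln\'ar on unitary groups \cite{HM}.

\subsection{Background on the inner metric, minimal partial isometries, transitivity and excision}\ \smallskip

The metric $\delta$ is equivalent to the norm distance (cf. \cite[\S 3]{Sch67} or \cite{MW}), and both assign the same length to each curve in the sphere. So inner isometries are precisely the length preserving homeomorphisms. Each inner isometry $\Delta$ satisfies
$$\|\Delta x-\Delta y\|\le\delta(\Delta x,\Delta y)=\delta(x,y),$$
and $\delta(x,y)=\|x-y\|$ whenever $x$ and $y$ lie in a convex subset of the sphere.\smallskip

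Let $A$ be a non-zero C$^*$-algebra. We write $1$ for the unit of $A^{**}$, $\widetilde A=A+\CC1$, and $\TT$ for the unit circle. For each irreducible representation $\pi:A\to B(H)$ we identify $B(H)$ with a direct summand of $A^{**}$, and we write $x\xi$ for $\pi(x)\xi$. The set $\MM(A)$ of \emph{minimal partial isometries} of $A^{**}$ consists of the operators $e=\eta\otimes\xi=\ip{\cdot}{\xi}\eta$, where $\xi,\eta$ are unit vectors in one of these spaces $H$. The functionals $\varphi_e(x)=\ip{x\xi}{\eta}$ are the extreme points of the closed unit ball of $A^*$. Hence each non-zero $y\in A$ has a \emph{norming pair}, that is, a pair $(\xi,\eta)$ as above with $y\xi=\|y\|\eta$ and $y^*\eta=\|y\|\xi$.\smallskip

The linear span $\FF(A)$ of $\MM(A)$ is the space of \emph{finite rank} elements. We set
$$(v|x)=\re\operatorname{Tr}(v^*x)\qquad(v\in\FF(A),\ x\in A^{**}).$$
This is a real inner product on $\FF(A)$, and $(e|x)=\re\varphi_e(x)$. The \emph{Peirce projections} of a partial isometry $u\in A^{**}$ are
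$$P_2(u)x=uu^*xu^*u,\qquad P_0(u)x=(1-uu^*)x(1-u^*u),$$
and $P_1(u)=\mathrm{Id}-P_2(u)-P_0(u)$. Their ranges are denoted by $A^{**}_j(u)$, and $v\perp u$ means that $v\in A^{**}_0(u)$. Each $v\in\FF(A)$ has a \emph{singular value decomposition} $v=\sum_j\sigma_je_j$, with $\sigma_j>0$ and mutually orthogonal $e_j\in\MM(A)$. If $e=\eta\otimes\xi$ and $\lambda=\varphi_e(x)$, then
$$\|P_1(e)x\|=\max\{\|x\xi-\lambda\eta\|,\|x^*\eta-\bar\lambda\xi\|\}\le\|x\|.$$

To each non-zero finite rank partial isometry $u$ we attach the face $F_u=S_A\cap(u+A^{**}_0(u))$. The sets $F_e=\{x\in S_A:\varphi_e(x)=1\}$, $e\in\MM(A)$, are the maximal proper faces of the unit ball, and they cover $S_A$. In a Hilbert space, the closed balls of radii $1\mp\sigma$ centred at the unit vectors $\pm\eta$ meet only at $\sigma\eta$. Applying this to $y\xi$ and to $y^*\eta$, we see that, for $0\le\sigma\le1$,
\begin{equation}\label{eq two faces}
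\dist(y,F_{e})\le1-\sigma\ \hbox{ and }\ \dist(y,F_{-e})\le1+\sigma\quad\Longrightarrow\quad y\in\sigma e+A^{**}_0(e).
\end{equation}
More general statements can be found in \cite[Lemma 17]{MO} and \cite[Theorem 2.1]{PS}.\smallskip

We collect the known results that will be needed, in the form in which we use them.

\begin{enumerate}
\item[$(\mathcal T1)$] \emph{Given $y\in A^{**}$ and a finite rank projection $p$, there is $x\in A$ with $xp=yp$, $px=py$ and $\|x\|\le\|y\|$. If $y$ is self-adjoint or positive, so is $x$.}

This is Kadison's transitivity theorem \cite[Theorem 2.7.5]{Ped}. To get the present form, take a finite rank projection $p'\geq p$ with $p'yp=yp$ and $pyp'=py$, apply the self-adjoint version to the real and imaginary parts of $p'yp'$, and truncate by functional calculus. In particular $F_u\ne\emptyset$. Moreover $F_u$ determines $u$, since it contains an element whose compression by any prescribed large $p$ is $u$.

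\item[$(\mathcal T2)$] \emph{For each $e\in\MM(A)$ there is a self-adjoint $h\in A$ with $\exp(ih)e=e^*e$.}

This follows from $(\mathcal T1)$. Left multiplication by $\exp(ih)$ is a surjective linear isometry of $A$, so we may use it to assume that a given $e$ is a projection.

\item[$(\mathcal E)$] \emph{Let $p$ be a minimal projection, let $p_0\perp p$ be a finite rank projection, let $\mathcal Y\subset\widetilde A$ be finite and let $\eps>0$. There are $a,a'\in A$ and a projection $q\in A^{**}$ such that $p\le a\le a'\le q\le1-p_0$, $aa'=a$, and for all $y\in\mathcal Y$,}
$$\|qyq-\varphi_p(y)q\|\le\eps,\qquad\|yq\|\le\|yp\|+\eps,\qquad\|qy\|\le\|py\|+\eps.$$

Indeed, by the excision theorem of C.A. Akemann, J. Anderson and G.K. Pedersen \cite[Proposition 2.2]{AAP}, there is a net of positive contractions $h_\lambda\in A$ with $\varphi_p(h_\lambda)=1$ and $\|h_\lambda yh_\lambda-\varphi_p(y)h_\lambda^2\|\to0$ for all $y\in\widetilde A$. Take a positive contraction $c\in A$ with $cp=p$ and $cp_0=0$. Then $\|(1-c)h_\lambda\|\to0$, so the net $ch_\lambda c$ has the same properties. For $h=ch_\lambda c$ far enough along the net, let $q=\chi_{[1/2,1]}(h)$ and let $a,a'$ be suitable continuous functions of $h$. The last two estimates come from the first one applied to $y^*y$ and $yy^*$. When $p_0$ is not mentioned, we take $p_0=0$.

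\item[$(\mathcal{HM})$] \emph{Let $M,N$ be finite dimensional C$^*$-algebras and let $d$ be the geodesic distance on their unitary groups. If a bijection $T:\UU(M)\to\UU(N)$ and its inverse both satisfy $\|Tu-Tu'\|\le d(u,u')$, then $T$ extends to a surjective real linear isometry.}

Indeed, $T$ and $T^{-1}$ do not increase lengths, so $T$ preserves $d$. Recall that $d(u,u')=2\arcsin(\|u-u'\|/2)$, which is also the least norm of a self-adjoint $k$ with $u'=\exp(ik)u$. Thus $T$ is an isometry for the norm. By \cite[Corollary 3]{HM}, every surjective isometry between the unitary groups of two von Neumann algebras extends to a surjective real linear isometry.
\end{enumerate}

\section{Pairs of points whose inner distance is given by the norm}\label{s pairs}

The inner metric cannot be computed in general. The aim of this section is to find a condition, stable under small perturbations, which guarantees that it agrees with the norm distance. We begin with an estimate valid in every normed space.

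\begin{lemma}\label{l two segments}
Let $x,y\in S_X$ and $z\in X$. Suppose that there are norm-one real functionals $f,g$ with $f(x)=g(y)=1$, $f(z)\ge1$ and $g(z)\ge1$. Then $\delta(x,y)\le\|x-z\|+\|z-y\|$.
\end{lemma}

\begin{proof}
We may assume that $[x,y]$ meets the open unit ball. The segments $[x,z]$ and $[z,y]$ do not meet it, so $x,y,z$ are the vertices of a non-degenerate triangle. The intersection of this triangle with the closed unit ball is a plane convex body, whose boundary consists of $[x,y]$ and of an arc from $x$ to $y$. The arc lies in $S_X$, since any point of norm less than one in the triangle, but not in $[x,y]$, is interior to the body. The perimeter of convex bodies in a normed plane is monotone under inclusion (see \cite[Chapter 4]{Tho}). Hence the arc has length at most $\|x-z\|+\|z-y\|$.
\end{proof}

\begin{proposition}\label{p slack}
Let $y,y'\in S_A$ and $d=y'-y$. Suppose that each of the elements $y,y'$ has a norming pair $(\xi,\eta)$ with $\|d\xi\|\le\|d\|/12$ and $\|d^*\eta\|\le\|d\|/12$. Then $\delta(y,y')=\|d\|$.
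\end{proposition}

\begin{proof}
Assume that $r=\|d\|>0$. Let $g:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r/4]$ and to $0$ on $[r/2,\infty)$. Set
$$w=\tfrac r2\,g(|d^*|)\,y\,g(|d|)\in A.$$
The left and right supports of $w$ lie under the spectral projections of $|d^*|$ and $|d|$ for $[0,r/2]$. Therefore $\|d\pm w\|\le r$.

Let $(\xi,\eta)$ be either of the two pairs. Since $1-g(s)\le4s/r$, the vectors $\xi-g(|d|)\xi$ and $\eta-g(|d^*|)\eta$ have norm at most $1/3$. Also $\re\ip{y\xi}{\eta}\ge1-r/12\ge5/6$. It follows that
$$\re\ip{w\xi}{\eta}\ge\tfrac r2\left(\tfrac56-\tfrac23\right)=\tfrac r{12}\ge|\ip{d\xi}{\eta}|.$$
Thus $z=y+\frac12(d+w)=y'+\frac12(w-d)$ satisfies $\re\ip{z\xi}{\eta}\ge1$ for both pairs. Lemma~\ref{l two segments} gives $\delta(y,y')\le r$.
\end{proof}

We shall also need to know where the norming pairs of a perturbed element can be.

\begin{lemma}\label{l vectors}
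Let $r>0$ and let $a,w\in A$ satisfy $a\ge0$, $\|a\|=1$, $aw=wa=0$ and $\|w\|\le r/2$. If $\|d-(ra+w)\|\le\tau<r$ and $(\xi,\eta)$ is a norming pair of $d$, then
$$\|(1-a)\xi\|\le6\tau/r,\qquad\|\xi-\eta\|\le10\tau/r.$$
\end{lemma}

\begin{proof}
The element $b=ra+w$ has norm $r$. Hence $\|b\xi-r\eta\|\le2\tau$ and $\|b^*\eta-r\xi\|\le2\tau$, and so $\|(r^2-b^*b)\xi\|\le4r\tau$. The element $r^2-b^*b=r^2(1-a^2)-w^*w$ commutes with $a$ and dominates $\frac34r^2(1-a)$. This gives $\|(1-a)\xi\|\le16\tau/(3r)$. Finally, $b\xi-r\xi=(w-r)(1-a)\xi$ has norm at most $8\tau$.
\end{proof}

\section{The velocity field of a flow of inner isometries}\label{s velocity}

By a \emph{flow} on $S_A$ we mean a one-parameter group $(\Phi_t)_{t\in\RR}$ of inner isometries of $S_A$ such that $\|\Phi_tx-x\|\le C|t|$ for some constant $C$ and all $x$ and $t$. In this section we fix a flow and rescale time so that $C=1$. We also fix an ultrafilter on $(0,1)$ converging to $0$, and we take limits along it to define
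$$K_tx=\frac{\Phi_tx-x}{t},\qquad Kx=w^*\hbox{-}\lim_t K_tx\in A^{**}\qquad(x\in S_A).$$
No continuity of $K$ is claimed. Clearly $\|Kx\|\le1$ and
\begin{equation}\label{eq inward}
(e|Kx)\le0\qquad(e\in\MM(A),\ x\in F_e).
\end{equation}
For $v\in\FF(A)$ the function $t\mapsto(v|\Phi_tx)$ is Lipschitz, and the group law gives
\begin{equation}\label{eq ode}
\frac{d}{dt}(v|\Phi_tx)=(v|K\Phi_tx)\quad\hbox{for almost every }t.
\end{equation}

Set $\kappa=1/64$. For $e\in\MM(A)$ we write $Q_e=P_2(e)+P_1(e)$ and
$$\DD_e=\big\{y\in A^{**}:\ \|P_1(e)y\|<\kappa(1-|\varphi_e(y)|)\big\}.$$
This set is convex, and whether $y$ belongs to it depends only on $Q_ey$. If it does, then $\|Q_ey\|<1$. Our goal is the following description of $K$.

\begin{theorem}\label{t velocity}
Suppose that $A\ne\CC$. For each $e\in\MM(A)$ there is a function $\Gamma_e:\DD_e\to\CC$, with $\Gamma_e(y)$ depending only on $Q_ey$, such that:
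\begin{enumerate}[$(a)$]
\item $\varphi_e(Kx)=\Gamma_e(x)$ for all $x\in S_A\cap\DD_e$;
\item $\re\Gamma_e(y)=\re\Gamma_e(y')$ whenever $y,y'\in\DD_e$ and $y-y'\in\RR e+A^{**}_0(e)$;
\item for each $n\in A^{**}_1(e)$ with $\|n\|<\kappa$ there are $\alpha\in\RR$ and $\beta\in\CC$ such that $\Gamma_e(n+\lambda e)=i\alpha\lambda+\beta$ whenever $n+\lambda e\in\DD_e$;
\item $\Gamma_e(0)=0$.
\end{enumerate}
\end{theorem}

We prove it with the help of three lemmata. The idea is to compare the distances from two points $x,x'$ to a third point $z$, obtained by moving $x$ in a direction concentrated near $e$. The point $z$ will depend on $t$. In what follows $t\to0^+$, and the constants in $O(\cdot)$ are independent of $t$ and of the objects chosen for each $t$.

\begin{lemma}\label{l comparison}
Let $p$ be a minimal projection, $\omega\in\TT$, $r>0$, and let $x,x'\in S_A$ be such that $v=\bar\omega(x'-x)$ satisfies
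$$v\in sp+A^{**}_0(p)\ \hbox{ for some } s\in\RR,\qquad\|v\|\le r/4.$$
For each small $t>0$, let $a,a',q$ be given by $(\mathcal E)$ for $\eps=t^2$ and a set $\mathcal Y$ containing $v-s$ and $k=K_tx'-K_tx$. Suppose that $z\in S_A$ and $w\in A$ satisfy
$$aw=wa=0,\quad\|w\|\le r/2,\quad\|\bar\omega(z-x)-(ra+w)\|\le t^2,\quad\delta(x',z)=\|x'-z\|.$$
If $(\xi,\eta)$ is a norming pair of an element of the form $ra+w+O(t)$, then
$$\re\ip{\bar\omega(\Phi_tz-\Phi_tx)\xi}{\eta}\le r+t\re\big(\bar\omega\varphi_p(k)\big)+O(t^2).$$
\end{lemma}

\begin{proof}
Since $(v-s)p=p(v-s)=0$, we have $\|(v-s)q\|\le t^2$ and $\|q(v-s)\|\le t^2$. Let $q_0\le q$ be the support projection of $a$. Then
$$\bar\omega(z-x')=(ra-sq_0)+\big(w-(1-q_0)v(1-q_0)\big)+O(t^2).$$
The first two summands are orthogonal. As $|s|\le r/4$, their norms are at most $r-s$ and $3r/4\le r-s$, respectively. Consequently
$$\|\Phi_tz-\Phi_tx'\|\le\delta(x',z)=\|x'-z\|\le r-s+O(t^2).$$
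By Lemma~\ref{l vectors}, the vectors $(1-q)\xi$, $(1-q)\eta$ and $\xi-\eta$ are $O(t)$. It follows that $\ip{k\xi}{\eta}=\varphi_p(k)+O(t)$ and
$$\re\ip{v\xi}{\eta}=s\re\ip{\xi}{\eta}+\re\ip{(v-s)(1-q)\xi}{(1-q)\eta}+O(t^2)=s+O(t^2).$$
To finish, write $\bar\omega(\Phi_tz-\Phi_tx)=\bar\omega(\Phi_tz-\Phi_tx')+v+t\bar\omega k$.
\end{proof}

\begin{lemma}\label{l local}
Let $e\in\MM(A)$. Each $x_0\in S_A\cap\DD_e$ has a neighbourhood $V$ in $S_A$ such that $(e|Kx)=(e|Kx')$ for all $x,x'\in V$ with $x'-x\in\RR e+A^{**}_0(e)$.
\end{lemma}

\begin{proof}
Conjugating the flow by the isometry in $(\mathcal T2)$, we may assume that $e=p$ is a projection. Put $\lambda=\varphi_p(x_0)$ and choose $r>0$ with
$$\|P_1(p)x_0\|+5r\le\kappa(1-|\lambda|).$$
Let $V=\{x\in S_A:\|x-x_0\|\le\kappa r\}$, and take $x,x'\in V$ as in the statement. For $0<t\le\kappa r$ choose $a,a',q$ as in Lemma~\ref{l comparison}, with $\omega=1$ and with $x_0-\lambda\in\mathcal Y$. Set $w_0=(1-a')x_0(1-a')$, so that $aw_0=w_0a=0$.\smallskip

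\noindent\textbf{\emph{Claim.}} \emph{If $y\in A$, $\|y-x_0\|\le2r$ and $(\xi,\eta)$ is a norming pair of $y$, then}
\begin{equation}\label{eq far}
\|q\xi\|\le\kappa,\qquad\|q\eta\|\le\kappa,\qquad|\ip{a\xi}{\eta}|\le\kappa^2,\qquad\re\ip{w_0\xi}{\eta}\ge\tfrac12.
\end{equation}

Indeed, $\|x_0\xi-\eta\|\le4r$ and $\|x_0^*\eta-\xi\|\le4r$, while $q(x_0-\lambda)$ and $(x_0-\lambda)q$ have norm at most $\|P_1(p)x_0\|+r$. Hence
$$\|q\eta\|\le|\lambda|\,\|q\xi\|+\|P_1(p)x_0\|+5r,$$
and the same holds with $\xi$ and $\eta$ interchanged. This proves the first two estimates, and they imply the third. The last one follows from $\re\ip{w_0\xi}{\eta}\ge\re\ip{x_0\xi}{\eta}-2\kappa\ge1-4r-2\kappa$.\smallskip

Consider the elements $z_c=x+ra+cw_0$ for $|c|\le\kappa r$. They lie within $2r$ of $x_0$. Evaluating at a norming pair of $x$ we get $\|z_{\kappa r}\|\ge1-\kappa^2r+\kappa r/2\ge1$. Evaluating at a norming pair of $z_{-\kappa r}$ we get $\|z_{-\kappa r}\|\le1+\kappa^2r-\kappa r/2\le1$. So $z=z_c$ belongs to $S_A$ for some real $c$ with $|c|\le\kappa r$. Note that $\|z-x\|=r$.

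Let $(y,y')$ be either $(x',z)$ or $(\Phi_tx,\Phi_tz)$, and put $d=y'-y$. Both $y$ and $y'$ lie within $2r$ of $x_0$, and $\|d-ra\|\le3\kappa r$. By \eqref{eq far}, each norming pair of $y$ or of $y'$ satisfies
$$\max\{\|d\xi\|,\|d^*\eta\|\}\le4\kappa r\le\frac{(1-3\kappa)r}{12}\le\frac{\|d\|}{12}.$$
Proposition~\ref{p slack} gives $\delta(y,y')=\|d\|$. We can therefore apply Lemma~\ref{l comparison}, with $w=cw_0$ and a norming pair of $\Phi_tz-\Phi_tx$, to obtain
$$r\le\delta(x,z)=\delta(\Phi_tx,\Phi_tz)=\|\Phi_tz-\Phi_tx\|\le r+t\,(p|K_tx'-K_tx)+O(t^2).$$
Dividing by $t$ and passing to the limit, we get $(p|Kx')\ge(p|Kx)$. The roles of $x$ and $x'$ can be interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t velocity}$(a)$--$(c)$]
Since $A\ne\CC$, some element of $\MM(A)$ is orthogonal to $e$. By $(\mathcal T1)$ the complex space $N=A\cap A^{**}_0(e)$ is non-zero. Again by $(\mathcal T1)$, for each $y\in\DD_e$ there is $y_0\in A$ with $\|y_0\|<1$ and $Q_ey_0=Q_ey$. The set
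$$\{x\in S_A:Q_ex=Q_ey\}=S_A\cap(y_0+N)$$
is the boundary of a bounded convex body in $y_0+N$, so it is non-empty and path connected. By Lemma~\ref{l local}, applied to $e$ and to $ie$, the function $x\mapsto\varphi_e(Kx)$ is constant on this set. We call its value $\Gamma_e(y)$, and $(a)$ holds.

Let $y,y'$ be as in $(b)$, choose $y_0,y_0'$ as above, and fix a non-zero $b\in N$. For $s\in[0,1]$ there is a unique $c(s)>0$ such that $x_s=(1-s)y_0+sy_0'+c(s)b$ has norm one, and $c$ is continuous. The path $(x_s)$ lies in $S_A\cap\DD_e$, and any two of its points differ by an element of $\RR e+A^{**}_0(e)$. Lemma~\ref{l local} gives $(b)$.

For $\mu\in\TT$ we have $\DD_{\mu e}=\DD_e$ and $\Gamma_{\mu e}=\bar\mu\Gamma_e$. Fix $n$ as in $(c)$ and put $g(\lambda)=\Gamma_e(n+\lambda e)-\Gamma_e(n)$. By $(b)$, applied to all $\mu e$,
$$\re\big(\overline{(\lambda-\lambda')}\,(g(\lambda)-g(\lambda'))\big)=0.$$
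As $g(0)=0$, this implies $\re(\bar\lambda'g(\lambda))=-\re(\bar\lambda g(\lambda'))$. So $g$ is the restriction of a skew real linear map on $\CC$, that is, $g(\lambda)=i\alpha\lambda$ with $\alpha$ real.
\end{proof}

It remains to exclude translations, such as those which slide a square along itself. Here we use that a point of $\TT$ can be approached along chords which are almost tangent.

\begin{lemma}\label{l no translation}
If $A\neq\CC$, then $\re\Gamma_e(0)\le0$ for every $e\in\MM(A)$.
\end{lemma}

\begin{proof}
We may assume that $e=p$ is a projection. Write $\Gamma_p(\lambda p)=i\alpha\lambda+\beta$ for $|\lambda|<1$. Choose a minimal projection $p_0\perp p$ and, by $(\mathcal T1)$, positive contractions $x,a_0\in A$ with
$$x(p+p_0)=p+p_0,\qquad a_0p=p,\qquad a_0p_0=0.$$
Fix $\theta\in(0,1)$ and $\nu\in\{1,-1\}$, and set $\omega=-\theta+i\nu\sqrt{1-\theta^2}$. Then $|1+\sigma\omega|\le1$ for $0\le\sigma\le2\theta$, with strict inequality between the endpoints. Put $r=\theta$, $s=\theta/4$ and $x'=x(1+s\omega a_0)$. This element lies in $F_{p_0}$ and in $(1+s\omega)p+A^{**}_0(p)$, so
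\begin{equation}\label{eq x prime}
\varphi_p(Kx')=i\alpha(1+s\omega)+\beta.
\end{equation}
For small $t>0$ choose $a,a',q$ as in Lemma~\ref{l comparison}, with $1-x\in\mathcal Y$ and $q\le1-p_0$. Define
$$z=x(1+\theta\omega a)\in F_{p_0},\qquad m=x\,(1+\theta^2-a+i\nu a).$$
We have $\|xa-a\|\le t^2$, and $x',z$ lie in a common face. So the hypotheses of Lemma~\ref{l comparison} hold with $w=0$. Moreover $\|z-x\|\ge\theta$ and $\|m\|\le1+\theta^2$.\smallskip

\noindent\textbf{\emph{Claim.}} \emph{For small $t$, every norming pair $(\xi,\eta)$ of $\Phi_tx$ or of $\Phi_tz$ satisfies}
$$\re\ip{(\Phi_tx+3tm)\xi}{\eta}\ge1.$$

In both cases $\re\ip{x\xi}{\eta}\ge1-2t$. For $\Phi_tx$ this is clear. For $\Phi_tz$ we have $\re\ip{z\xi}{\eta}\ge1-t$, and $z$ is the midpoint of $x$ and the contraction $x(1+2\theta\omega a)$. Since $x$ is a self-adjoint contraction, we get $x\eta=\xi+O(\sqrt t)$, and hence
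$$\re\ip{m\xi}{\eta}=1+\theta^2-\ip{a\xi}{\xi}+O(\sqrt t).$$
This number is positive for small $t$, which settles the case of $\Phi_tx$. In the case of $\Phi_tz$,
$$(1-t)^2\le\|(1+\theta\omega a)\xi\|^2\le1-\theta^2\ip{a\xi}{\xi},$$
so $\ip{a\xi}{\xi}=O(t)$ and $\re\ip{m\xi}{\eta}\ge1$ for small $t$. As $\re\ip{(\Phi_tx)\xi}{\eta}\ge1-3t$, the claim follows.\smallskip

Set $d=\bar\omega(\Phi_tz-\Phi_tx-3tm)=\theta a+O(t)$. By the claim and Lemma~\ref{l two segments},
$$\theta\le\delta(x,z)=\delta(\Phi_tx,\Phi_tz)\le3t(1+\theta^2)+\|d\|.$$
Now let $(\xi,\eta)$ be a norming pair of $d$. By Lemma~\ref{l vectors}, the vectors $a\xi$, $x\xi$ and $\eta$ all equal $\xi+O(t)$. Hence $\ip{m\xi}{\eta}=\theta^2+i\nu+O(t)$. Since $\re(\bar\omega(\theta^2+i\nu))=\sqrt{1-\theta^2}-\theta^3\ge1-2\theta^2$, Lemma~\ref{l comparison} gives
$$\|d\|\le\theta+t\re\big(\bar\omega\varphi_p(K_tx'-K_tx)\big)-3t(1-2\theta^2)+O(t^2).$$
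We combine the last two displays, divide by $t$ and pass to the limit. Taking \eqref{eq x prime} into account, we arrive at
$$\re\big(\bar\omega\,(i\alpha+\beta-\varphi_p(Kx))\big)\ge-9\theta^2.$$
Adding these inequalities for $\nu=1$ and $\nu=-1$ yields $\re\beta\le(p|Kx)+9\theta$. By \eqref{eq inward}, $\re\beta\le9\theta$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t velocity}$(d)$]
Apply Lemma~\ref{l no translation} to $\mu e$ for all $\mu\in\TT$, and recall that $\Gamma_{\mu e}(0)=\bar\mu\Gamma_e(0)$.
\end{proof}

\section{Flows of inner isometries are always linear}\label{s flows}

In this section we integrate the information obtained in Theorem~\ref{t velocity}.

\begin{theorem}\label{t flows}
Let $(\Phi_t)$ be a flow on the unit sphere of a C$^*$-algebra $A$. Then each $\Phi_t$ extends to a surjective real linear isometry of $A$.
\end{theorem}

One further lemma is needed, to control the phase on the sets $\TT F_e=\{x\in S_A:|\varphi_e(x)|=1\}$. It will be used again in the next section.

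\begin{lemma}\label{l phase}
Let $\Delta:S_A\to S_B$ be an inner isometry, and let $e\in\MM(A)$, $f\in\MM(B)$ satisfy $\Delta(\TT F_e)\subseteq\TT F_f$. Suppose that, for some $x_0\in F_e$, the loop $\mu\mapsto\varphi_f(\Delta(\mu x_0))$ has winding number one. Then there is $c\in\TT$ such that $\varphi_f(\Delta x)=c\,\varphi_e(x)$ for all $x\in\TT F_e$.
\end{lemma}

\begin{proof}
We may assume that $e$ is a projection. The space $\TT F_e$ is homeomorphic to $\TT\times F_e$, and $F_e$ is convex. So the hypothesis provides a continuous real function $g$ on $\TT F_e$ with $\varphi_f(\Delta x)=\exp(ig(x))\varphi_e(x)$. Let $\gamma:[0,L]\to\TT F_e$ be a curve with $\varphi_e(\gamma(s))=\exp(is)\varphi_e(\gamma(0))$. The curve $\varphi_f\circ\Delta\circ\gamma$ in $\TT$ is not longer than $\gamma$, and therefore
\begin{equation}\label{eq phase}
L+g(\gamma(L))-g(\gamma(0))\le\hbox{length}(\gamma).
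\end{equation}
Taking $\gamma(s)=\exp(is)x$, we see that the periodic function $s\mapsto g(\exp(is)x)$ is non-increasing. Hence it is constant.

Now let $x,y\in F_e$, and let $a,q$ be given by $(\mathcal E)$ for $p=e$, $\mathcal Y=\{1-x,1-y\}$ and $\eps>0$. The curve
$$\gamma(s)=(1-a+\exp(is)a)\Big(x+\frac{s}{2\pi}(y-x)\Big)\qquad(0\le s\le2\pi)$$
joins $x$ to $y$ inside $\TT F_e$, and $\varphi_e(\gamma(s))=\exp(is)$. Its derivative is
$$\gamma'(s)=i\exp(is)a+\frac1{2\pi}(1-q)(y-x)(1-q)+O(\eps),$$
so $\|\gamma'(s)\|\le1+O(\eps)$. Letting $\eps\to0$ in \eqref{eq phase} gives $g(y)\le g(x)$. By symmetry, $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t flows}]
If $A=\CC$, every inner isometry is a rotation or a reflection of the circle. So let $A\ne\CC$, and keep the notation of section~\ref{s velocity}.\smallskip

Suppose first that $A=M_2(\CC)$. Write $x\in S_A$ as $e_0+\sigma e_1$, with orthogonal $e_0,e_1\in\MM(A)$ and $0\le\sigma\le1$. We have $(e_0|Kx)\le0$ by \eqref{eq inward}. Also $(e_1|Kx)\le0$, by \eqref{eq inward} if $\sigma=1$, and by Theorem~\ref{t velocity} if $\sigma<1$. Thus $(x|Kx)\le0$, and by \eqref{eq ode} the Hilbert--Schmidt norm does not increase along the flow. The same is true for the flow $(\Phi_{-t})$, so this norm is preserved. In particular, $\Phi_t$ maps the unitary group onto itself. By $(\mathcal{HM})$ there is a real linear isometry $T$ of $A$ such that $\Psi=T^{-1}\Phi_t$ fixes all unitaries.

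The unitaries $e_0\pm e_1$ lie in $F_{e_0}$ together with $x$, so $\|\Psi x-(e_0\pm e_1)\|\le1\mp\sigma$. By \eqref{eq two faces}, $\Psi x=\mu e_0+\sigma e_1$ for some $\mu\in\CC$. Here $|\mu|=1$, because $\|\Psi x\|=1$ if $\sigma<1$ and $\Psi x=x$ if $\sigma=1$. So $\Psi$ maps each set $\TT F_{e_0}$ into itself, and it fixes the circle through any unitary in that set. Lemma~\ref{l phase} gives $\mu=1$, that is, $\Phi_t=T$ on $S_A$.\smallskip

From now on $A$ is neither $\CC$ nor $M_2(\CC)$. It suffices to find, for each irreducible representation $\pi:A\to B(H)$, real linear maps $T_t$ on $B(H)$ such that
\begin{equation}\label{eq goal}
\pi(\Phi_tx)=T_t\,\pi(x)\qquad(x\in S_A,\ t\in\RR).
\end{equation}
Indeed, the positively homogeneous extension of $\Phi_t$ is then real linear, and it is clearly surjective and norm preserving.\smallskip

Assume that $\dim H=1$, so that $\pi=\varphi_e$ for a central minimal projection $e$. By Theorem~\ref{t velocity} there is $\alpha\in\RR$ with $\pi(Kx)=i\alpha\pi(x)$ whenever $|\pi(x)|<1$. By \eqref{eq ode}, $\pi(\Phi_tx)=\exp(i\alpha t)\pi(x)$ for these $x$ and all $t$. Consequently $\Phi_t$ preserves the complementary set $\TT F_e$. Lemma~\ref{l phase} applies, the winding number being one by continuity in $t$, and gives $\pi(\Phi_tx)=c_t\pi(x)$ on $\TT F_e$. As $A\ne\CC$, the set $\TT F_e$ is a proper closed subset of the connected space $S_A$, so it has a boundary point. Hence $c_t=\exp(i\alpha t)$, and \eqref{eq goal} holds.\smallskip

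Finally, assume that $\dim H\ge2$. Let $\FF(H)$ denote the space of finite rank operators on $H$. In the rest of the proof, minimal partial isometries are taken in $B(H)$. If $n\in\FF(H)$ and $\|n\|<\kappa/2$, then $n\in\DD_e$ for every $e$.\smallskip

\noindent\textbf{\emph{Claim 1.}} \emph{There is a real linear map $D:\FF(H)\to\FF(H)$, bounded for the operator norm, such that}
\begin{gather*}
\Gamma_e(n)=\varphi_e(Dn)\quad(\|n\|<\kappa/2),\\
(n'|Dn)=-(n|Dn'),\qquad De\in i\RR e+A^{**}_1(e).
\end{gather*}

Fix $n$ with $\|n\|<\kappa/2$, and vectors $\xi_1,\xi_2,\eta\in H$. Since $A\ne M_2(\CC)$, either $\ker\pi\ne0$ or $\dim H\ge3$. In both cases there is a non-zero $b\in A$ with $b\xi_1=b\xi_2=b^*\eta=0$, by $(\mathcal T1)$ in the second case. Adding a multiple of $b$ to an element provided by $(\mathcal T1)$, we find $x\in S_A$ with $x\xi_j=n\xi_j$ and $x^*\eta=n^*\eta$. If $\|\eta\|=1$, then
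$$\Gamma_{\eta\otimes\xi}(n)=\ip{(Kx)\xi}{\eta}$$
for all unit vectors $\xi$ in the span of $\xi_1,\xi_2$. The same argument works in the other variable. Therefore the positively homogeneous extension of $(\xi,\eta)\mapsto\Gamma_{\eta\otimes\xi}(n)$ is a sesquilinear form of norm at most one. So there is a contraction $G(n)\in B(H)$ with $\Gamma_e(n)=\varphi_e(G(n))$ for all $e$. By Theorem~\ref{t velocity}$(d)$, $G(0)=0$.

If $n-n'=\sum_j\sigma_je_j$ is a singular value decomposition, Theorem~\ref{t velocity}$(b)$ gives $(e_j|G(n)-G(n'))=0$ for each $j$. Hence $(n-n'|G(n)-G(n'))=0$. Taking $n'=0$ and then expanding, we get $(n'|G(n))=-(n|G(n'))$. This identity shows that $G$ is the restriction of a real linear map $D:\FF(H)\to B(H)$, which is skew and has norm at most $2/\kappa$. If $e'\perp e$, then $Q_{e'}e=0$, so $\varphi_{e'}(De)=0$. Thus $P_0(e)De=0$. Since also $(e|De)=0$, we have $De\in i\RR e+A^{**}_1(e)$. In particular $De$ has rank at most two, and the claim is proved.\smallskip

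The trace norm of $De$ is at most $4/\kappa$. So $D$ extends to a bounded operator on the trace class, which is the predual of $B(H)$ for the pairing $(\cdot|\cdot)$. Define $L$ on $B(H)$ by $(v|Ly)=-(Dv|y)$. For $e=\eta\otimes\xi$ we can write $De=i\alpha e+\eta'\otimes\xi+\eta\otimes\xi'$, with $\alpha\in\RR$, $\eta'\perp\eta$ and $\xi'\perp\xi$. Then
$$e+tDe=\big((1+i\alpha t)\eta+t\eta'\big)\otimes(\xi+t\xi')+O(t^2)$$
has trace norm at most $1+O(t^2)$, uniformly in $e$. Hence $\|\mathrm{Id}+tD\|\le1+O(t^2)$ on the trace class, and $\exp(tD)$ is contractive for all real $t$. It follows that $T_t=\exp(tL)$ is a group of real linear isometries of $B(H)$.

Let $\mathcal O$ be the open set of those $x\in S_A$ for which $\pi(x)$ is neither an isometry nor a coisometry. Equivalently, $\pi(x)$ is not an extreme point of the unit ball of $B(H)$.\smallskip

\noindent\textbf{\emph{Claim 2.}} \emph{$(v|Kx)=(v|L\pi(x))$ for all $x\in\mathcal O$ and $v\in\FF(H)$.}\smallskip

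Put $y=\pi(x)$. There are minimal partial isometries $e=\eta\otimes\xi$ with
\begin{equation}\label{eq admissible}
\|P_1(e)y\|<\tfrac\kappa2(1-|\varphi_e(y)|).
\end{equation}
Indeed, if the spectrum of $|y|$ meets $(0,1)$, take an approximate eigenvector $\xi$ for such a point and $\eta=y\xi/\|y\xi\|$. Otherwise $y$ is a partial isometry, and we can take $\xi\in\ker y$ and $\eta\in\ker y^*$. Condition \eqref{eq admissible} is open in $e$. So the real linear span of its solutions contains $(\eta+s\eta')\otimes(\xi+s'\xi')$ for arbitrary $\xi',\eta'$ and small real $s,s'$, and hence it is the whole of $\FF(H)$.

Let $e$ satisfy \eqref{eq admissible}, and put $n=P_1(e)y$. By Claim 1, $\re\Gamma_e(n+\lambda e)=(e|D(n+\lambda e))$ for small $\lambda$. By Theorem~\ref{t velocity}$(c)$ both sides are affine in $\lambda$, so they also agree at $\lambda=\varphi_e(y)$. Since $P_0(e)De=0$, we obtain
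$$(e|Kx)=(e|DQ_ey)=-(De|Q_ey)=-(De|y)=(e|Ly),$$
which proves the claim.\smallskip

Let $x\in\mathcal O$. By \eqref{eq ode} and Claim 2, the curve $y(t)=\pi(\Phi_tx)$ solves $y(t)=y(0)+\int_0^tLy(s)\,ds$ on the largest open interval around $0$ on which $\Phi_tx\in\mathcal O$. So $y(t)=T_t\pi(x)$ on the closure of this interval. Each $T_t$ preserves non-extreme points, and hence the interval is $\RR$. This proves \eqref{eq goal} on $\mathcal O$.

To conclude, we check that $\mathcal O$ is dense in $S_A$. Let $x\in S_A\setminus\mathcal O$. Since $\dim H\ge2$, there are orthonormal vectors $\xi_0,\xi_1$ in the initial space of the partial isometry $\pi(x)$. Take a positive contraction $a\in A$ with $a\xi_0=0$ and $a\xi_1=\xi_1$. Then $x(1-sa)\in\mathcal O$ for $0<s<1$.
\end{proof}

\section{Behaviour of an inner isometry on the maximal proper faces}\label{s faces}

We now turn to an arbitrary inner isometry. Every central projection $c$ in the multiplier algebra of $B$ defines a surjective real linear isometry $R_c(y)=cy+(1-c)y^*$ of $B$. Up to one of these maps, we can recover both the complex structure and the facial structure.

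\begin{theorem}\label{t faces}
Let $\Delta:S_A\to S_B$ be an inner isometry. After replacing $\Delta$ with $R_c\circ\Delta$ for a suitable $c$, we have $\Delta(\mu x)=\mu\Delta x$ for all $\mu\in\TT$ and $x\in S_A$. Moreover, there is then a bijection $e\mapsto e^\Delta$ from $\MM(A)$ onto $\MM(B)$ such that $\Delta(F_e)=F_{e^\Delta}$.
\end{theorem}

Let $\gl(A)$ be the set of bounded real linear operators $D$ on $A$ such that $\exp(tD)$ is an isometry for every $t\in\RR$. By the Lie--Trotter formula, it is a real vector space. It contains the operator $\mathbf i$ of multiplication by $i$, and the left and right multiplications by skew-adjoint elements. We keep the symbol $D$ for the bitranspose of $D$. Differentiating at $t=0$, we get
\begin{equation}\label{eq skew}
\re\psi(Dy)=0\qquad(D\in\gl(A),\ y\in A^{**},\ \psi\in A^{***},\ \|\psi\|=\|y\|=\psi(y)=1).
\end{equation}
The next fact also follows from T. Dang's description of real linear isometries \cite{Dang}.

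\begin{lemma}\label{l complex}
Every $D\in\gl(A)$ is complex linear.
\end{lemma}

\begin{proof}
Write $D=D_1+D_2$, with $D_1$ linear and $D_2$ conjugate linear. Conjugating by $\exp(s\mathbf i)$ we see that $D_1+\exp(2is)D_2\in\gl(A)$ for all real $s$. Hence $D_2$ and $iD_2$ belong to $\gl(A)$. If $u\in A^{**}$ is unitary, \eqref{eq skew} shows that every state of $A^{**}$ vanishes at $u^*D_2u$. So $D_2u=0$, and the unitaries span $A^{**}$ over $\RR$.
\end{proof}

For $x\in S_A$ let $\partial(x)=\{\psi\in A^*:\|\psi\|=\psi(x)=1\}$. This is a weak$^*$ compact face of the dual ball, and its extreme points are the functionals $\varphi_e$ with $x\in F_e$. We define real linear functionals on $\gl(A)$ by
$$m_{x,\psi}(D)=\im\psi(Dx)\quad(\psi\in\partial(x)),\qquad m_e(D)=\im\varphi_e(De)\quad(e\in\MM(A)).$$
The set $\Sigma(x)=\{m_{x,\psi}:\psi\in\partial(x)\}$ is weak$^*$ compact and convex. By the usual formula for the directional derivatives of a norm, its support function is
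\begin{equation}\label{eq support}
\max_{m\in\Sigma(x)}m(D)=\lim_{t\to0^+}\frac{\|(\mathbf i+tD)x\|-1}{t}.
\end{equation}

\begin{lemma}\label{l moment}
Let $x\in S_A$ and $e\in\MM(A)$. Then $m_e\in\Sigma(x)$ if and only if $x\in\TT F_e$. The extreme points of $\Sigma(x)$ are precisely the functionals $m_e$ with $x\in F_e$.
\end{lemma}

\begin{proof}
Let $x\in F_e$ and put $x_0=x-e$. By \eqref{eq skew}, $\re\varphi_e(D(e+\mu x_0))=0$ whenever $|\mu|\le1$. By Lemma~\ref{l complex}, this gives $\varphi_e(Dx_0)=0$. Thus $m_{x,\varphi_e}=m_e$. Note also that $m_{\mu e}=m_e$ for $\mu\in\TT$.

Conversely, suppose that $m_{x,\psi}=m_e$ for some $x\in S_A$ and $\psi\in\partial(x)$. Evaluating at the left and right multiplications by $ih$, with $h\in A$ self-adjoint, we get
$$\re\psi(hx)=\re\varphi_e(he),\qquad\re\psi(xh)=\re\varphi_e(eh).$$
These identities extend to self-adjoint elements of $A^{**}$, so $\re\psi(ee^*x)=\re\psi(xe^*e)=1$. Write $\psi=\ip{\,\cdot\,\xi}{\eta}$, with unit vectors $\xi,\eta$ in the universal representation. Then $ee^*\eta=\eta$ and $e^*e\xi=\xi$, and hence $\psi=\psi(e)\varphi_e$. It follows that $x\in\TT F_e$, and that $\psi=\varphi_e$ if $x\in F_e$.

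So, if $x\in F_e$, the only preimage of $m_e$ under the continuous affine surjection $\partial(x)\to\Sigma(x)$ is the extreme point $\varphi_e$. Therefore $m_e$ is extreme. On the other hand, each extreme point of $\Sigma(x)$ is the image of an extreme point of $\partial(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t faces}]
For $D\in\gl(A)$, the curve $t\mapsto\exp(tD)x$ has constant speed $\|Dx\|$. Hence $\Delta\exp(tD)\Delta^{-1}$ is a flow on $S_B$. By Theorem~\ref{t flows}, it is the restriction of a norm continuous group of real linear isometries. So there is a unique $\Theta(D)\in\gl(B)$ such that
$$\Delta(\exp(tD)x)=\exp(t\Theta(D))\Delta x\qquad(x\in S_A,\ t\in\RR).$$
The same construction for $\Delta^{-1}$ shows that $\Theta$ is bijective. It is real linear, by the Lie--Trotter formula and the continuity of $\Delta$. Since $\Delta$ preserves lengths,
\begin{equation}\label{eq speeds}
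\|\Theta(D)\Delta x\|=\|Dx\|\qquad(D\in\gl(A),\ x\in S_A).
\end{equation}

By Lemma~\ref{l complex}, $\mathbf i$ commutes with all of $\gl(A)$. Passing to the corresponding groups, we see that $J=\Theta(\mathbf i)$ commutes with all of $\gl(B)$. Thus $J$ commutes with the left and right multiplications of $B$, so it is multiplication by a central multiplier $z$. As $J\in\gl(B)$, the element $z$ is skew-adjoint. By \eqref{eq speeds}, $\|zy\|=\|y\|$ for all $y\in B$. Therefore $z=i(2c-1)$ for a central projection $c$, and $R_cJ=\mathbf iR_c$. After replacing $\Delta$ with $R_c\circ\Delta$ we have $\Theta(\mathbf i)=\mathbf i$, that is, $\Delta(\mu x)=\mu\Delta x$ for $\mu\in\TT$.

Now \eqref{eq support} and \eqref{eq speeds} show that the bijection $m\mapsto m\circ\Theta$ maps $\Sigma(\Delta x)$ onto $\Sigma(x)$ for every $x\in S_A$. Let $e\in\MM(A)$. Applying Lemma~\ref{l moment} at one point of $F_e$, we find $f\in\MM(B)$ with $m_e=m_f\circ\Theta$. By the same lemma, for every $x\in S_A$,
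$$x\in\TT F_e\iff m_e\in\Sigma(x)\iff m_f\in\Sigma(\Delta x)\iff\Delta x\in\TT F_f.$$
Lemma~\ref{l phase} provides $\mu\in\TT$ with $\Delta(F_e)=F_{\mu f}$, and we set $e^\Delta=\mu f$. The same argument for $\Delta^{-1}$ shows that $e\mapsto e^\Delta$ is bijective.
\end{proof}

\section{Applications to the intrinsic form of Tingley's problem}\label{s applications}

We now have the tools needed to prove Theorem~\ref{t main}. Until the end of its proof, $\Delta:S_A\to S_B$ is an inner isometry normalized as in Theorem~\ref{t faces}. In particular $(-e)^\Delta=-e^\Delta$. The two auxiliary results below apply equally to $\Delta^{-1}$.

\begin{lemma}\label{l singular}
Let $e\in\MM(A)$, $0\le\sigma\le1$ and $x\in S_A\cap(\sigma e+A^{**}_0(e))$. Then $\Delta x\in\sigma e^\Delta+B^{**}_0(e^\Delta)$.
\end{lemma}

\begin{proof}
The case $\sigma=1$ is contained in Theorem~\ref{t faces}. Let $\sigma<1$, and assume by $(\mathcal T2)$ that $e=p$ is a projection. Choose $e_0\in\MM(A)$ with $x\in F_{e_0}$. Since $x^*xp=xx^*p=\sigma^2p$, the supremum $p_0$ of $e_0^*e_0$ and $e_0e_0^*$ is orthogonal to $p$. Let $a$ be given by $(\mathcal E)$ for $p$, $p_0$, $\mathcal Y=\{x-\sigma\}$ and $\eps>0$. The elements
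$$y_\pm=(1-a)^{1/2}x(1-a)^{1/2}\pm a$$
are contractions in $F_{\pm p}\cap F_{e_0}$, and $y_\pm-x=(\pm1-\sigma)a+O(\eps)$. Hence $\delta(x,y_\pm)\le1\mp\sigma+O(\eps)$. It follows that $\dist(\Delta x,F_{\pm e^\Delta})\le1\mp\sigma$, and \eqref{eq two faces} applies.
\end{proof}

\begin{proposition}\label{p socle}
The map $e\mapsto e^\Delta$ preserves orthogonality in both directions. It extends to a real linear bijection $T:\FF(A)\to\FF(B)$ which preserves the inner product $(\cdot|\cdot)$.
\end{proposition}

\begin{proof}
If $e\perp e'$, then $(\mathcal T1)$ provides $x\in F_{e'}\cap A^{**}_0(e)$. By Lemma~\ref{l singular}, $\Delta x\in F_{e'^\Delta}\cap B^{**}_0(e^\Delta)$, which forces $e'^\Delta\perp e^\Delta$. The converse follows by symmetry.

If $u=\sum_je_j$ is a finite orthogonal sum in $\MM(A)$, then $F_u=\bigcap_jF_{e_j}$. So the partial isometry $u^\Delta=\sum_je_j^\Delta$ satisfies $\Delta(F_u)=F_{u^\Delta}$, and it does not depend on the decomposition. Moreover $e\perp u$ if and only if $e^\Delta\perp u^\Delta$.

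The initial and final projections of a finite rank partial isometry $u$ are determined by the minimal partial isometries orthogonal to it. Indeed, in each summand $B(H)$, the space $(1-uu^*)B(H)(1-u^*u)$ determines both projections unless it is zero. If it is zero, then $H$ is finite dimensional and both projections act as the identity on $H$.

Fix a non-zero finite rank partial isometry $u_0$, and let $\UU(u_0)$ be the set of partial isometries with the same initial and final projections as $u_0$. This is the unitary group of the finite dimensional C$^*$-algebra $A^{**}_2(u_0)$, whose product is $(y,y')\mapsto yu_0^*y'$. By the preceding paragraphs, $u\mapsto u^\Delta$ maps $\UU(u_0)$ onto $\UU(u_0^\Delta)$.

Let $u,u'\in\UU(u_0)$ and $l=u_0u_0^*$. Write $u'=\exp(ik)u$, where $k=lkl$ is self-adjoint and $\|k\|=d(u,u')$. By $(\mathcal T1)$ there is a self-adjoint $h\in A$ with $hl=lh=k$ and $\|h\|=\|k\|$. If $x\in F_u$, then $x'=\exp(ih)x$ lies in $F_{u'}$ and $\delta(x,x')\le\|h\|$. Therefore
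$$\|u^\Delta-u'^\Delta\|=\|P_2(u_0^\Delta)(\Delta x-\Delta x')\|\le d(u,u').$$
The same holds for the inverse map. By $(\mathcal{HM})$, $u\mapsto u^\Delta$ extends from $\UU(u_0)$ to a real linear map on $A^{**}_2(u_0)$. Each minimal $e\in A^{**}_2(u_0)$ is the mean of two elements $e\pm w$ of $\UU(u_0)$ with $w\perp e$. So this linear map sends $e$ to $e^\Delta$.

Every finite subset of $\FF(A)$ lies in some $A^{**}_2(u_0)$. Hence these maps fit together into a real linear surjection $T:\FF(A)\to\FF(B)$. As $T$ sends singular value decompositions to singular value decompositions, we have $(Tv|Tv)=(v|v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
Since $R_c$ is a real linear isometry, we may assume that $\Delta$ is normalized. We shall show that
\begin{equation}\label{eq final}
(e^\Delta|\Delta x)=(e|x)\qquad(e\in\MM(A),\ x\in S_A).
\end{equation}
The functionals $(f|\cdot)$, $f\in\MM(B)$, separate the points of $B$. So \eqref{eq final} implies that the positively homogeneous extension of $\Delta$ is real linear. This extension is clearly surjective and norm preserving.

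Suppose first that $x=n+P_0(u)x$, where $u=\sum_je_j$ is a finite orthogonal sum, $n=\sum_j\sigma_je_j$ with $\sigma_j\in[0,1]$, and $P_0(u)e=0$. By Lemma~\ref{l singular},
$$\Delta x=Tn+P_0(u^\Delta)\Delta x.$$
The map $T$ preserves the inner product, and it carries $\FF(A)\cap A^{**}_0(u)$ onto $\FF(B)\cap B^{**}_0(u^\Delta)$. Hence $P_0(u^\Delta)e^\Delta=0$, and
$$(e^\Delta|\Delta x)=(Te|Tn)=(e|n)=(e|x).$$

It remains to see that, for fixed $e=\eta\otimes\xi\in B(H)$, the points of this kind are dense in $S_A$. Let $x\in S_A$, $y=\pi(x)\in B(H)$ and $0<\eps<1$. We can write $y=U|y|=|y^*|U$, where $U$ is an isometry or a coisometry. Assume that $U$ is an isometry; in the other case one argues with $y^*$ and $\eta$ in place of $y$ and $\xi$.

Choose a step function $g:[0,1]\to[0,1]$ with $|g(s)-s|\le\eps$, and put $y'=Ug(|y|)$. The vector $\xi$ is a linear combination of finitely many orthonormal eigenvectors $\xi_j$ of $g(|y|)$, with eigenvalues $\sigma_j$. The elements $e_j=U\xi_j\otimes\xi_j$ are mutually orthogonal. Their sum $u$ satisfies $y'=\sum_j\sigma_je_j+P_0(u)y'$ and $P_0(u)e=0$. By $(\mathcal T1)$ there is $b\in A$ with $\|b\|\le\eps$ and
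$$(\mathrm{Id}-P_0(u))b=(\mathrm{Id}-P_0(u))(y'-y).$$
The point $(x+b)/\|x+b\|$ is of the required kind and lies within $2\eps$ of $x$. Now \eqref{eq final} follows from the continuity of $\Delta$.
\end{proof}

Our first consequence extends R.V. Kadison's theorem on linear isometries \cite{Kad} to the intrinsic geometry of the sphere.

\begin{corollary}\label{c Jordan}
Two non-zero C$^*$-algebras $A$ and $B$ are Jordan $^*$-isomorphic if and only if $(S_A,\delta)$ and $(S_B,\delta)$ are isometric.
\end{corollary}

\begin{proof}
Jordan $^*$-isomorphisms are linear isometries. Conversely, a normalized inner isometry commutes with the action of $\TT$, so its extension is a surjective complex linear isometry. By \cite{Kad,PatSin}, every such map between C$^*$-algebras is a Jordan $^*$-isomorphism followed by multiplication by a unitary multiplier.
\end{proof}

A map which preserves the norm distance locally preserves the lengths of curves. So we also obtain a local form of Tingley's problem.

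\begin{corollary}
Let $\Delta:S_A\to S_B$ be a homeomorphism between the unit spheres of two C$^*$-algebras. Suppose that each point of $S_A$ has a neighbourhood on which $\Delta$ preserves the norm distance. Then $\Delta$ extends to a surjective real linear isometry.
\end{corollary}

Some information survives when the second space is arbitrary.

\begin{corollary}
Let $A$ be a C$^*$-algebra, $Y$ a real normed space and $\Delta:S_A\to S_Y$ an inner isometry. Then $\Delta(-x)=-\Delta x$ for all $x\in S_A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t main}, the map $x\mapsto\Delta^{-1}(-\Delta x)$ extends to a real linear involution $R$ of $A$. It has no fixed point in $S_A$, and it fixes $x+Rx$ for every $x$. Hence $R=-\mathrm{Id}$.
\end{proof}

\begin{remark}
The square shows that Theorem~\ref{t main} fails for real C$^*$-algebras. Nor can $B$ be replaced with an arbitrary real Banach space when $A=\CC$, because there are non-Euclidean normed planes whose unit circle has length $2\pi$. We do not know whether this replacement is possible for every C$^*$-algebra $A\ne\CC$.
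\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson, G.K. Pedersen, Excising states of C$^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem{APgirth} J.C. \'Alvarez Paiva, Dual spheres have the same girth, \emph{Amer. J. Math.} \textbf{128} (2006), 361--371.

\bibitem{APprob} J.C. \'Alvarez Paiva, Some problems on Finsler geometry, in \emph{Handbook of Differential Geometry}, vol. II, Elsevier, Amsterdam, 2006, 1--33.

\bibitem{Ban} T. Banakh, Every 2-dimensional Banach space has the Mazur--Ulam property, \emph{Linear Algebra Appl.} \textbf{632} (2022), 268--280.

\bibitem{Dang} T. Dang, Real isometries between JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 971--980.

\bibitem{FP} F.J. Fern\'andez-Polo, A.M. Peralta, On the extension of isometries between the unit spheres of von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{466} (2018), 127--143.

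\bibitem{HM} O. Hatori, L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

\bibitem{Kad} R.V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} \textbf{54} (1951), 325--338.

\bibitem{Lum} G. Lumer, On the isometries of reflexive Orlicz spaces, \emph{Ann. Inst. Fourier} \textbf{13} (1963), 99--109.

\bibitem{MW} M. Messerschmidt, M. Wortel, The intrinsic metric on the unit sphere of a normed space, arXiv:1510.07442.

\bibitem{MO} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 2026, github.com/openai/math.

\bibitem{PatSin} A.L.T. Paterson, A.M. Sinclair, Characterisation of isometries between C$^*$-algebras, \emph{J. London Math. Soc.} (2) \textbf{5} (1972), 755--761.

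\bibitem{Ped} G.K. Pedersen, \emph{C$^*$-algebras and their Automorphism Groups}, Academic Press, London, 1979.

\bibitem{PS} A.M. Peralta, R. \v{S}varc, A strengthened Kadison's transitivity theorem for unital JB$^*$-algebras with applications to the Mazur--Ulam property, arXiv:2301.00895.

\bibitem{Sch67} J.J. Sch\"affer, Inner diameter, perimeter, and girth of spheres, \emph{Math. Ann.} \textbf{173} (1967), 59--79.

\bibitem{Sch76} J.J. Sch\"affer, \emph{Geometry of Spheres in Normed Spaces}, Marcel Dekker, New York, 1976.

\bibitem{Tan} R. Tanaka, Tingley's problem on finite von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{451} (2017), 319--326.

\bibitem{Tho} A.C. Thompson, \emph{Minkowski Geometry}, Cambridge University Press, Cambridge, 1996.

\bibitem{Tin} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\end{thebibliography}

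\end{document}
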